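\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\VV}{\langle V\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dz}{\delta_{t=0}}
\newcommand{\zb}{z_{\mathbf b}}

\begin{document}

\title[A short proof for Vlasov--Maxwell with a conductor boundary]{A short proof of unique Lipschitz solvability of the Vlasov--Maxwell system with a conductor boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A collisionless relativistic plasma fills a $3$D half space bounded by a perfect conductor, and gravity pulls its particles toward the wall. Cao and Kim showed that the Vlasov--Maxwell system then has a unique locally Lipschitz solution for a short time, under the inflow, diffuse, and specular boundary conditions. We give a short self-contained proof of their three theorems, with two necessary corrections to the statements. The field is controlled by one $L^\infty$ estimate, applied to tangential derivatives and to differences. The diffuse condition is reduced to a contraction for the wall flux. The specular condition is treated with the vector field $2x_3\p_{x_3}+v_3\p_{v_3}$, which passes through reflections without a jump. A single fixed point argument then covers all three cases.
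\end{abstract}

\maketitle

\subsubsection*{\textbf{\large{Introduction}}}

In the outer atmosphere of a star, protons and electrons collide so rarely that they interact only through the electromagnetic field. The dense plasma underneath acts as a perfect conductor, and gravity draws the particles back to it. Cao and Kim \cite{CK} described this situation by the relativistic Vlasov--Maxwell system (RVM) in $\Omega=\{x=(x_\parallel,x_3)\in\R^3:x_3>0\}$. The densities $f_\pm(t,x,v)$ of the two species, with masses $m_\pm$ and charges $e_\pm$, solve
\begin{equation}\label{vlasov}
\begin{gathered}
\p_tf_\pm+\hat v_\pm\cdot\nabla_xf_\pm+\mathfrak F_\pm\cdot\nabla_vf_\pm=0,\qquad \hat v_\pm=\frac{v}{\vv_\pm},\qquad \vv_\pm=\sqrt{m_\pm^2+|v|^2/c^2},\\
\mathfrak F_\pm=e_\pm\Big(E+E_e\mathbf e_3+\frac{\hat v_\pm}{c}\times(B+B_e\mathbf e_3)\Big)-m_\pm\mathfrak g\,\mathbf e_3 .
\end{gathered}
\end{equation}
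The ambient fields $E_e,B_e$ and the gravity $\mathfrak g$ are constants. The self-consistent field solves
\begin{equation}\label{maxwell}
\begin{gathered}
\p_tE=c\nabla\times B-4\pi J,\qquad \p_tB=-c\nabla\times E,\qquad \nabla\cdot E=4\pi\rho,\qquad\nabla\cdot B=0\qquad\text{in }\Omega,\\
E_\parallel=0,\qquad B_3=0\qquad\text{on }\p\Omega,
\end{gathered}
\end{equation}
where $(\rho,J)=\sum_\pm e_\pm\int_{\R^3}(1,\hat v_\pm)f_\pm\,dv$. The initial data are $(f_{0,\pm},E_0,B_0)$. Densities are always understood to be integrable in $v$.

Split $\p\Omega\times\R^3$ into the incoming set $\gamma_-$ ($v_3>0$), the outgoing set $\gamma_+$ ($v_3<0$), and the grazing set $\gamma_0$ ($v_3=0$). On $\gamma_-$ we impose one of three boundary conditions (BC):
\begin{align}
f_\pm(t,x,v)&=g_\pm(t,x,v)&&\text{(inflow BC)},\label{inflow}\\
f_\pm(t,x,v)&=\frac1{2\pi}e^{-|v|^2/2}\int_{u_3<0}f_\pm(t,x,u)\,|\hat u_{\pm,3}|\,du&&\text{(diffuse BC)},\label{diffuse}\\
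f_\pm(t,x,v)&=f_\pm(t,x,v_\parallel,-v_3)&&\text{(specular BC)}.\label{specular}
\end{align}
The normalization of the Gaussian in \eqref{diffuse} plays no role below.

In the whole space, the theory of classical solutions rests on the field representation of Glassey and Strauss \cite{GS}, which Bouchut, Golse and Pallard \cite{BGP} recast as a division lemma for the wave kernel. Global weak solutions are due to DiPerna and Lions \cite{DL} and, with a conducting boundary, to Guo \cite{Guo93}. Guo \cite{Guo94,Guo95} also found that derivatives can blow up because of the grazing set. He introduced the kinetic weight and the velocity lemma that control them when the force points toward the wall. These tools were developed for collisional equations in \cite{GKTT,Cao}.

For the present problem, Cao and Kim derived a half space Glassey--Strauss formula \cite{CK2} and used it to prove local existence and uniqueness for all three boundary conditions \cite{CK}. Jang and Kim \cite{JK} have since constructed steady states for the inflow BC and proved their asymptotic stability under strong gravity. \textit{The purpose of this paper is to give a much simpler proof of the three theorems of \cite{CK}.} No result of the papers just cited is assumed.

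\subsubsection*{\textbf{\large{Main Theorems}}}

Fix $\delta>0$. We write $\vv=\sqrt{1+|v|^2}$ and $\|h\|_j=\|\vv^jh\|_{L^\infty}$, the supremum being taken over all the variables of $h$. Put
\[
Q=(0,T)\times\Omega,\qquad \D=[0,T]\times\big((\bar\Omega\times\R^3)\setminus\gamma_0\big).
\]

\begin{definition}[Kinetic weight]
When $\mathfrak F_{\pm,3}<0$ on the wall, let
\[
\alpha^\circ_\pm=\Big(x_3^2+\hat v_{\pm,3}^2-2\mathfrak F_{\pm,3}(t,x_\parallel,0,v)\frac{x_3}{\vv_\pm}\Big)^{1/2},\qquad \alpha_\pm=\min\{1,\alpha_\pm^\circ\}.
\]
\end{definition}

\begin{definition}
A \emph{Lipschitz solution} on $[0,T]$ consists of $E,B\in W^{1,\infty}(Q)$ and locally Lipschitz functions $f_\pm$ on $\D$ with $\|f_\pm\|_{4+\delta}<\infty$. The equations must hold almost everywhere, and the initial and boundary conditions must hold pointwise.
\end{definition}

All three theorems assume that, for some $c_1>0$,
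\begin{gather}
\|E_0\|_{C^2(\Omega)}+\|B_0\|_{C^2(\Omega)}<\infty,\qquad \mathfrak F_{\pm,3}(0,x_\parallel,0,v)<-c_1\ \text{ for all }x_\parallel,v,\label{sign}\\
\nabla\cdot E_0=4\pi\rho_0,\quad\nabla\cdot B_0=0\ \text{ in }\Omega,\qquad E_{0,\parallel}=0,\quad B_{0,3}=0\ \text{ on }\p\Omega,\label{constraint}\\
f_{0,\pm}\text{ satisfies the chosen boundary condition at }t=0.\label{compat}
\end{gather}

\begin{theorem}[inflow BC]\label{main1}
Assume \eqref{sign}--\eqref{compat}, $\|\nabla_{t,x_\parallel,v}\,g_\pm\|_{5+\delta}<\infty$, and
\begin{equation}\label{f0}
\|f_{0,\pm}\|_{4+\delta}+\|\nabla_{x_\parallel,v}f_{0,\pm}\|_{5+\delta}+\|\alpha_\pm\p_{x_3}f_{0,\pm}\|_{5+\delta}<\infty .
\end{equation}
Then for some $T>0$, RVM with \eqref{inflow} has exactly one Lipschitz solution on $[0,T]$. It satisfies
\begin{equation}\label{freg}
\|\nabla_{t,x_\parallel,v}f_\pm\|_{5+\delta}+\|\alpha_\pm\p_{x_3}f_\pm\|_{5+\delta}<\infty .
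\end{equation}
\end{theorem}

\begin{theorem}[diffuse BC]\label{main2}
Assume \eqref{sign}--\eqref{f0}. Then for some $T>0$, RVM with \eqref{diffuse} has exactly one Lipschitz solution on $[0,T]$. It satisfies \eqref{freg}.
\end{theorem}

\begin{theorem}[specular BC]\label{main3}
Assume \eqref{sign}--\eqref{compat} and, for some $C_*>0$,
\begin{equation}\label{f0spec}
\big\|e^{C_*/\sqrt{\alpha_\pm\vv}}\,\nabla_{x,v}f_{0,\pm}\big\|_{5+\delta}<\infty .
\end{equation}
Then for some $T>0$, RVM with \eqref{specular} has exactly one Lipschitz solution on $[0,T]$. It satisfies \eqref{freg} and $\|\nabla_{x,v}f_\pm\|_{4+\delta}<\infty$.
\end{theorem}

Note that \eqref{f0spec} implies \eqref{f0}, by integrating $\nabla_vf_{0,\pm}$ in from infinity. These are Theorems 1--3 of the arXiv version of \cite{CK}, with one more power of $\vv$ on $\nabla_{x_\parallel}f_\pm$. The following remarks account for the other differences in wording.

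\begin{remark}[Weak solutions]\label{rem:weak}
The theorems in \cite{CK} are phrased for weak solutions in the sense of \cite{Guo93}. A Lipschitz solution is a weak solution, by integration by parts. Conversely, a weak solution in any of the three classes of \cite{CK} has
\[
\|\nabla_x(E,B)\|_{L^\infty}+\|\nabla_{x_\parallel,v}f_\pm\|_{4+\delta}+\|\alpha_\pm\p_{x_3}f_\pm\|_{4+\delta}<\infty .
\]
The bound on $\nabla_vf_\pm$ gives $\|f_\pm\|_{3+\delta}<\infty$. So $J$ is bounded, and \eqref{maxwell} gives $E,B\in W^{1,\infty}(Q)$. Since $|\hat v_{\pm,3}|\le C\alpha_\pm$, equation \eqref{vlasov} then bounds $\|\p_tf_\pm\|_{4+\delta}$, and hence $\|f_\pm\|_{4+\delta}$. The weak solution is therefore a Lipschitz solution, and our uniqueness statements contain those of \cite{CK}.
\end{remark}

\begin{remark}[First correction]
Condition \eqref{compat} is not written in \cite{CK}, but the conclusion there forces it. Indeed, by Remark \ref{rem:weak} the solution is continuous on $\D$, so we may let $t\downarrow0$ in the boundary condition.
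\end{remark}

\begin{remark}[Second correction]\label{rem:cutoff}
The weight in \cite{CK} is $\alpha^\circ_\pm$; a bounded version appears in \cite{JK}. The weights $\alpha_\pm$ and $\alpha_\pm^\circ$ are comparable for $x_3\le2$. Passing to $\alpha_\pm$ weakens the hypothesis \eqref{f0} and does not change the meaning of \eqref{f0spec}. However $\alpha_\pm^\circ\ge x_3$, and with $\alpha_\pm^\circ$ the conclusion \eqref{freg} can fail as $x_3\to\infty$.

To see this, take $E_e=0$, $B_0=0$, $E_0=(\sin x_3,0,0)$, and $f_{0,\pm}=g_\pm=n_\pm e^{-|v|^2}$ with $n_\pm>0$ and $e_+n_++e_-n_-=0$. All the hypotheses hold with either weight. Fix $v$ with $v_1\ne0$. Integration along characteristics gives, uniformly for $x_3>1$,
\[
f_\pm(t,x,v)=f_{0,\pm}(v)-t\,\mathfrak F_\pm(0,x,v)\cdot\nabla_vf_{0,\pm}(v)+O(t^2).
\]
For a small fixed $t>0$, this oscillates by a fixed positive amount on every $x_3$-interval of length $2\pi$. Hence $x_3\p_{x_3}f_\pm$ is unbounded. Compatible data independent of $x$ give the same example for the diffuse BC. If one adds the decay hypothesis $\|x_3\nabla_{x,v}f_{0,\pm}\|_{5+\delta}<\infty$, our proof does give \eqref{freg} with $\alpha^\circ_\pm$; see Remark \ref{rem:far}.
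\end{remark}

\subsubsection*{\textbf{\large{Difficulties and Key Ingredients}}}

Uniqueness requires a bound on $\nabla_vf$, and this requires a Lipschitz field. There are two obstacles: the wave equation loses a derivative in $L^\infty$, and $\p_{x_3}f$ is singular at $\gamma_0$.

\subsubsection*{$\bullet$ \textbf{Only tangential derivatives of the field are estimated}}
In \cite{CK} the Maxwell system is split into Dirichlet and Neumann wave problems. The resulting formulas are differentiated term by term in every direction. We instead reflect the first order system as a whole, by the classical method of images, so that no Neumann problem appears. We prove one $L^\infty$ estimate for the source terms, based on the division identity of \cite{BGP}, and apply it to $\p_tf$, to $\nabla_{x_\parallel}f$, and to differences of solutions. As is customary in hyperbolic boundary problems, the normal derivative of the field is read off from the equations. Thus $\p_{x_3}f$ enters the field estimate only at $t=0$, and no trace theorem for derivatives is needed.

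\subsubsection*{$\bullet$ \textbf{One flight at a time}}
Between two contacts with the wall, the weighted gradient of $f$ grows at a rate $O(1+1/\e)$, where $\e\approx\alpha\vv$. As observed in \cite{CK}, such a flight lasts only a time $O(\e)$. Gronwall's inequality therefore settles the inflow BC. For the diffuse BC, a particle that leaves the wall and returns within time $T$ has $|v_3|=O(T)$, and such particles carry little flux. This familiar smallness (cf.\ \cite{GKTT,CK}) makes the wall flux the fixed point of a contraction, which replaces the expansion in stochastic cycles.

\subsubsection*{$\bullet$ \textbf{A derivative that does not jump at reflections}}
A specular trajectory may bounce about $T/\e$ times. Cao and Kim obtain the growth factor $e^{C/\sqrt\e}$ by estimating the $6\times6$ Jacobian of each bounce and diagonalizing a majorant. We use $Z=(2x_3\p_{x_3}+v_3\p_{v_3})f$, which comes from the scaling symmetry of free fall. Both $Z$ and $P=\nabla_{t,x_\parallel,v_\parallel}f$ are continuous across a reflection, and along the trajectory
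\[
|\dot P|\lesssim|P|+|Z|/\e,\qquad|\dot Z|\lesssim|P|+|Z| .
\]
One application of Gronwall's inequality then gives the factor $e^{CT/\sqrt\e}$. Commuting vector fields are a standard tool for transport equations \cite{FJS}; we do not know of an earlier use of this one at a reflecting wall.

\subsubsection*{$\bullet$ \textbf{Normalization}}
Take $ct$ and $v/(m_\pm c)$ as the new time and momentum, and $J/c$ as the new current. Then \eqref{maxwell} holds with $c=1$. With $\hat v=v/\vv$ and $F_\pm=\mathfrak F_\pm/(m_\pm c^2)$, each species solves
\begin{equation}\label{L}
Lf:=Sf+F\cdot\nabla_vf=0,\qquad S:=\p_t+\hat v\cdot\nabla_x .
\end{equation}
Moreover $(\rho,J)=\sum_\pm\lambda_\pm\int(1,\hat v)f_\pm\,dv$ with constants $\lambda_\pm$. The force $F$ is affine in $K:=(E,B)$, and $\nabla_v\cdot F=0$. The diffuse BC becomes
\[
f=M(v)\,\sigma[f]\ \text{ on }\gamma_-,\qquad\sigma[f](t,x_\parallel):=\int_{u_3<0}f(t,x_\parallel,0,u)|\hat u_3|\,du,
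\]
with a Gaussian $M$. We drop the index $\pm$; sources are always summed over both species. Set $k=5+\delta$ and
\begin{equation}\label{weights}
\beta=\sqrt{v_3^2+\vv x_3},\qquad w=\min\Big\{1,\ x_3+\frac{\beta}{\vv}\Big\},\qquad\e=\vv w .
\end{equation}
If $F_3$ lies between two negative constants on the wall, then $w$ is comparable to $\alpha$. So we work with $w$ and write
\[
N_0=\|f_0\|_{k-1}+\|\nabla_{x_\parallel,v}f_0\|_k+\|w\p_{x_3}f_0\|_k .
\]
Observe that $|\hat v_3|\le w$, with equality on the wall. We always take $T\le1$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\delta$ and the physical constants, but never on $T$.

\tableofcontents

\section{Representation of $E$ and $B$}

Extend $E_\parallel,B_3,\rho,J_\parallel$ as odd functions of $x_3$, and $E_3,B_\parallel,J_3$ as even functions. Extend the initial data in the same way, and extend $K,\rho,J$ by zero to $t<0$. Let $Y$ be the forward fundamental solution of $\Box=\p_t^2-\Delta$:
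\begin{equation}\label{Y}
Y=\frac{\one_{t>0}}{2\pi}\,\delta_0(t^2-|x|^2),\qquad (Y*u)(t,x)=\int_0^\infty\frac{s}{4\pi}\int_{\mathbb S^2}u(t-s,x+s\omega)\,d\omega\,ds .
\end{equation}
In this section and the next, distributions and convolutions are considered on $\{t<T\}\subset\R^{1+3}$.

\begin{lemma}\label{lem:rep}
Let $\rho,J$ be bounded and continuous on $\bar Q$, with $\p_t\rho+\nabla\cdot J=0$ in $Q$. Let $K_0\in W^{1,\infty}(\Omega)$ satisfy \eqref{constraint}. Then the whole space system
\begin{equation}\label{whole}
\p_tE-\nabla\times B=\dz E_0-4\pi J,\quad\p_tB+\nabla\times E=\dz B_0,\quad\nabla\cdot E=4\pi\rho,\quad\nabla\cdot B=0
\end{equation}
has exactly one distributional solution vanishing for $t<0$. It has the above parities and is given by
\begin{equation}\label{rep}
\begin{gathered}
E=\p_t\mathcal E+\nabla\times\mathcal B-\nabla\mathcal R,\qquad B=\p_t\mathcal B-\nabla\times\mathcal E,\\
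\mathcal E=Y*(\dz E_0-4\pi J),\qquad\mathcal B=Y*(\dz B_0),\qquad\mathcal R=4\pi\,Y*\rho .
\end{gathered}
\end{equation}
Every solution $K\in W^{1,\infty}(Q)$ of \eqref{maxwell} with datum $K_0$ is the restriction of \eqref{rep} to $Q$.
\end{lemma}

\begin{proof}
The extensions of $K_0$ and $J_3$ do not jump at the wall. So the two divergence conditions in \eqref{constraint} hold on $\R^3$, and $\p_t\rho+\nabla\cdot J=\dz\rho_0$ on $\{t<T\}$. It follows that $\nabla\cdot\mathcal E=\p_t\mathcal R$ and $\nabla\cdot\mathcal B=0$. For the field \eqref{rep}, the four left sides in \eqref{whole} are therefore $\Box\mathcal E$, $\Box\mathcal B$, $\Box\mathcal R$ and $0$, as required. The parities follow because $Y$ is even in $x_3$.

The difference of two solutions of \eqref{whole} solves $\Box K=0$ and vanishes for $t<0$, so it is zero. Finally, the boundary condition in \eqref{maxwell} says that the extension of a Lipschitz solution has no jump at the wall. That extension therefore solves \eqref{whole}.
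\end{proof}

\section{Lipschitz estimate of the field}

We shall use Archimedes' formula: for a function $\psi\ge0$ of one variable,
\begin{equation}\label{arch}
\frac{s}{4\pi}\int_{\mathbb S^2}\psi(x_3+s\omega_3)\,d\omega=\frac12\int_{x_3-s}^{x_3+s}\psi(y)\,dy .
\end{equation}
For $\eta>0$, let $\chi_\eta$ be a smooth nondecreasing function equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$. In particular $\int\chi_\eta'=1$. The first lemma handles the initial data.

\begin{lemma}\label{lem:data}
If $|u|\le1$ and $|\nabla u|\le1+x_3^{-1/2}$ in $\Omega$, then $\|\nabla_{t,x}Y*(\dz\one_\Omega u)\|_{L^\infty}\lesssim1$.
\end{lemma}

\begin{proof}
The function $u_\eta=\chi_\eta(x_3)u$ is Lipschitz on $\R^3$, and $|\nabla u_\eta|\le\psi(x_3):=1+|x_3|^{-1/2}+\chi_\eta'(x_3)$. We have
\[
Y*(\dz u_\eta)=\frac{\max\{t,0\}}{4\pi}\int_{\mathbb S^2}u_\eta(x+t\omega)\,d\omega .
\]
By \eqref{arch}, each first derivative of this function is at most $1+\frac12\int_{x_3-1}^{x_3+1}\psi\lesssim1$. Let $\eta\to0$.
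\end{proof}

The second lemma recovers the derivative lost by the wave equation. It needs no initial or boundary condition.

\begin{lemma}\label{lem:source}
Suppose $Sh=\nabla_v\cdot G$ in the sense of distributions in $Q\times\R^3$. Let $\phi(v)$ be smooth with $|\phi|+\vv|\nabla\phi|\lesssim1$, for example $\phi=1$ or $\phi=\hat v_i$. Then
\[
\Big\|\nabla_{t,x}Y*\Big(\one_Q\int\phi h\,dv\Big)\Big\|_{L^\infty}\lesssim T\big(\|h\|_k+\|G\|_{k-1}\big).
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} For fixed $v$, put $a=(t,-x)/(t-\hat v\cdot x)$. This function is smooth near the light cone, except at the vertex. We first derive the division identity of \cite[Lemma 3.1]{BGP}:
\begin{equation}\label{division}
\nabla_{t,x}Y=S(aY)-(Sa)Y .
\end{equation}
Away from the origin, the chain rule in \eqref{Y} gives $\nabla_{t,x}Y=(t,-x)Y'$ and $SY=(t-\hat v\cdot x)Y'$, where $Y'=\pi^{-1}\one_{t>0}\,\delta_0'(t^2-|x|^2)$. Thus $\nabla_{t,x}Y=aSY$ there, which is \eqref{division}. The measures $aY$ and $(Sa)Y$ are locally finite on $\R^4$, and both sides of \eqref{division} are homogeneous of degree $-3$. A nonzero homogeneous distribution supported at the origin of $\R^4$ has degree at most $-4$. So \eqref{division} holds everywhere.

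On the cone $|x|=t$, let $d=1-\hat v\cdot x/t\in(0,2)$. We have $S(t,-x)=(1,-\hat v)$, $S(t-\hat v\cdot x)=1-|\hat v|^2$ and $|\nabla_v\hat v|\lesssim\vv^{-1}$. Hence
\[
|\phi a|+t|\phi Sa|+\vv|\nabla_v(\phi a)|\lesssim d^{-2}.
\]
The mean of $d^{-2}$ over the directions of $v$ is $\frac12\int_{-1}^1(1-|\hat v|y)^{-2}dy=\vv^2$. As $k>5$, it follows that
\begin{equation}\label{kernel}
\int\Big(\vv^{-k}\big(|\phi a|+t|\phi Sa|\big)+\vv^{1-k}|\nabla_v(\phi a)|\Big)dv\lesssim1\qquad\text{on the cone.}
\end{equation}

\textit{Step 2.} A smooth cutoff at $|v|\sim R$ preserves the hypothesis on $\phi$, uniformly in $R\ge1$. So we may assume that $\phi$ has compact support. Let $\zeta=\chi_\eta(t)\chi_\eta(x_3)$. Then $S(\zeta h)=hS\zeta+\nabla_v\cdot(\zeta G)$ on all of $\{t<T\}\times\R^3$. By \eqref{division} and an integration by parts in $v$,
\[
\nabla_{t,x}Y*\int\phi\zeta h\,dv=\int\Big[(\phi aY)*(hS\zeta)-\big(\phi(Sa)Y\big)*(\zeta h)-\big(\nabla_v(\phi a)Y\big)*(\zeta G)\Big]dv .
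\]
By \eqref{kernel}, this is bounded by a constant times
\[
\|h\|_k\Big(Y*|\nabla_{t,x}\zeta|+\frac Yt*\one_{t>0}\Big)+\|G\|_{k-1}\,Y*\one_{t>0}.
\]
The last two convolutions are at most $T$, by \eqref{Y}. For the first, use $|\nabla_{t,x}\zeta|\le\chi_\eta'(t)+\one_{t>0}\chi_\eta'(x_3)$. The first summand contributes at most $T$ by \eqref{Y}, and the second at most $T/2$ by \eqref{arch}. Let $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:field}
Let $\|F\|_{W^{1,\infty}}\le A$ and $\nabla_v\cdot F=0$. Let $f$ be a locally Lipschitz solution of \eqref{L} on $\D$ with $f(0)=f_0$, $N_0<\infty$ and $\|\nabla_{t,x_\parallel}f\|_k\le N$. Assume \eqref{constraint} and $\|K_0\|_{C^2}<\infty$. Then \eqref{maxwell}, with the sources generated by $f$ and with datum $K_0$, has a unique solution $K\in W^{1,\infty}(Q)$. Moreover
\[
\|\nabla_{t,x}K\|_{L^\infty}\le C_0+C(A,N,N_0)\,T,
\]
where $C_0$ depends on $N_0$ and $\|K_0\|_{C^2}$, but not on $A$ or $N$.
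\end{proposition}

\begin{proof}
We have $\|f\|_{k-1}\le N_0+NT$. So $\rho,J$ are continuous on $\bar Q$ and of size $O(N_0+NT)$. Integrating \eqref{L} in $v$ gives the continuity equation. Define $K$ by \eqref{rep}, and let $\p\in\{\p_t,\p_1,\p_2\}$. The function $h=\p f$ satisfies
\[
Sh=-\nabla_v\cdot(Fh+f\,\p F),
\]
so Lemma \ref{lem:source} applies to it and gives the bound $C(A,N,N_0)T$.

Apply $\p$ to \eqref{rep} and move one derivative onto the sources. We use
\begin{align*}
\p\Big(\one_Q\int\phi f\,dv\Big)&=\one_Q\int\phi h\,dv+(\p t)\,\dz\one_\Omega\int\phi f_0\,dv,\\
\p_t^2Y*(\dz K_0)&=\dz K_0+\sum_{j=1}^3\p_jY*(\dz\p_jK_0),
\end{align*}
where $\p t$ is $1$ for $\p=\p_t$ and $0$ otherwise. Every other second derivative of $Y*(\dz K_0)$ contains a space derivative, which we put on $K_0$. The extension of $K_0$ is Lipschitz, so this creates no measure on the wall. Hence $\p K-(\p t)\dz K_0$ is a finite linear combination of components of
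\[
\nabla_{t,x}Y*\Big(\one_Q\int\phi h\,dv\Big),\qquad\nabla_{t,x}Y*(\dz\one_\Omega u),
\]
and of their mirror images. Here $\phi\in\{1,\hat v_i\}$, and $u$ is a component of $\nabla K_0$, $\rho_0$ or $J_0$.

Since $1/w\le1+(\vv/x_3)^{1/2}$, we have $|\nabla(\rho_0,J_0)|\lesssim N_0(1+x_3^{-1/2})$. Lemmas \ref{lem:data} and \ref{lem:source} now bound $\p K-(\p t)\dz K_0$ by $C_0+CT$ on $\{t<T\}$. In particular $K$ is bounded and takes the initial value $K_0$.

On $(0,T)\times\R^3$, the equations \eqref{whole} give the remaining derivatives:
\begin{align*}
\p_3E_1&=\p_1E_3-\p_tB_2,&\p_3E_2&=\p_2E_3+\p_tB_1,&\p_3E_3&=4\pi\rho-\p_1E_1-\p_2E_2,\\
\p_3B_1&=\p_1B_3+\p_tE_2+4\pi J_2,&\p_3B_2&=\p_2B_3-\p_tE_1-4\pi J_1,&\p_3B_3&=-\p_1B_1-\p_2B_2 .
\end{align*}
So $K$ is Lipschitz on $(0,T)\times\R^3$, with a bound of the stated form. Its odd components $E_\parallel,B_3$ then vanish on the wall. Uniqueness is part of Lemma \ref{lem:rep}.
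\end{proof}

\section{Estimates along trajectories}

We turn to the linear equation \eqref{L} with a given force. Call $F(t,x,v)$ \emph{admissible} with constant $A\ge1$ if
\begin{equation}\label{adm}
\|F\|_{L^\infty}+\|\nabla_{t,x,v}F\|_{L^\infty}\le A,\qquad F_3\le-1/A\ \text{ for }x_3\le1/A .
\end{equation}
From now on $T\le1/(2A)$, and implicit constants may also depend on $A$.

A \emph{flight} is a solution of $\dot X=\hat V$, $\dot V=F(s,X,V)$ on a closed subinterval of $[0,T]$, with $X_3>0$ except possibly at its ends. A \emph{trajectory} is a finite succession of flights joined at the wall by the reflection $V_3\mapsto-V_3$. The next lemma is a form of Guo's velocity lemma \cite{Guo94,Guo95} and of the exit time bound in \cite[Section 4]{CK}.

\begin{lemma}[Velocity lemma]\label{lem:vel}
Let $F$ be admissible.
\begin{enumerate}
\item[(i)] Along a trajectory, each of $\VV,\beta,w,\e$ changes by at most a constant factor.
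\item[(ii)] The duration $\tau$ of a flight satisfies $\tau\lesssim\e$, with $\e$ evaluated at any of its points.
\item[(iii)] If a flight starts on the wall and ends with $V_3\le0$, then $|V_3|\le A\tau$ all along it.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about $\VV$ follows from $|F|\le A$. Since $|\dot X_3|<1$ and $T\le1/(2A)$, a trajectory stays either in $\{x_3\le1/A\}$ or in $\{x_3\ge1/(2A)\}$.

In the first case consider
\begin{equation}\label{H}
H=V_3^2-2\VV X_3F_3(s,X,V)\approx\beta^2 .
\end{equation}
This quantity is continuous at reflections. Because $\VV\dot X_3=V_3$, we have
\[
|\dot H|=2X_3\Big|\frac{d}{ds}\big(\VV F_3\big)\Big|\lesssim\VV X_3\lesssim H .
\]
In the second case $\beta\gtrsim1$, and $|\frac d{ds}\beta^2|\lesssim|V_3|+X_3\lesssim\beta^2$. In both cases Gronwall's inequality proves (i) for $\beta$. It follows for $w$ and $\e$ because $|\dot X_3|\le\beta/\VV$.

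For (ii), in the first case $\dot V_3\le-1/A$ gives $\tau\le2A\max|V_3|\lesssim\beta$. Also $\tau\le1$, and $\min\{1,\beta\}\le\e$. In the second case $\tau\le1\lesssim\e$.

In (iii), $V_3\ge0$ at the start. So $V_3$ vanishes somewhere on the flight, and $|\dot V_3|\le A$.
\end{proof}

By (i), the backward trajectory from a point of $\D$ never meets $\gamma_0$. By (i) and (iii), each of its flights from wall to wall lasts a time $\gtrsim\beta>0$. It therefore reaches $t=0$ after finitely many reflections.

\begin{lemma}[Stability]\label{lem:stab}
Let $F,\tilde F$ be admissible. Let $f,\tilde f$ be locally Lipschitz solutions on $\D$ of the corresponding equations \eqref{L}, with $\|f\|_{k-1}+\|\tilde f\|_{k-1}<\infty$. Suppose they have the same initial datum and satisfy the same one of the three boundary conditions. If $T$ is small in terms of $A$, then
\[
\|f-\tilde f\|_k\lesssim T\,\|\nabla_vf\|_k\,\|F-\tilde F\|_{L^\infty}.
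\]
\end{lemma}

\begin{proof}
Let $h=f-\tilde f$ and $\theta=\|\nabla_vf\|_k\|F-\tilde F\|_{L^\infty}$. Then $\tilde Lh=(\tilde F-F)\cdot\nabla_vf$, so $|\tilde Lh|\le\theta\vv^{-k}$ almost everywhere. The mollifications of $h$ satisfy this inequality up to an error that tends to zero locally uniformly. Hence it may be integrated along every flight of $\tilde F$.

For the inflow BC, $h$ vanishes where the backward flight meets $\gamma_-$ or $\{t=0\}$. For the specular BC, $h$ is continuous across reflections and vanishes at $t=0$. In both cases Lemma \ref{lem:vel}(i) gives $\|h\|_k\lesssim T\theta$.

For the diffuse BC, Lemma \ref{lem:vel}(iii) shows that the backward flight from $(t,x,v)$ can meet $\gamma_-$ only if $v_3\ge-AT$. Thus
\[
\vv^k|h(t,x,v)|\lesssim T\theta+\|\sigma[h]\|_{L^\infty}\one_{v_3\ge-AT}.
\]
Integration over $v_3<0$ at the wall gives $\|\sigma[h]\|_{L^\infty}\lesssim T\theta+T\|\sigma[h]\|_{L^\infty}$. The last term is finite, and it is absorbed for small $T$.
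\end{proof}

\section{Inflow BC}\label{sec:inflow}

In Sections \ref{sec:inflow}--\ref{sec:spec} the force is admissible and is the restriction of a \emph{smooth} bounded function on $\R^7$. Smoothness is used only qualitatively, and it is removed in Section \ref{sec:local}. Write
\[
P=\nabla_{t,x_\parallel,v_\parallel}f,\qquad q=\p_{x_3}f,\qquad r=\p_{v_3}f,\qquad W=|P|+|r|+w|q| .
\]
At boundary points of $\D$, derivatives are one-sided. The equation $Lf=0$ implies
\begin{equation}\label{eq}
\hat v_3q+F_3r=O(|P|).
\end{equation}
Since $|\hat v_3|\le w$, with equality on the wall, it also implies
\begin{equation}\label{Wequiv}
W\approx|\nabla_{x_\parallel,v}f|+w|q|\ \text{ everywhere},\qquad W\approx|P|+|r|\ \text{ on the wall}.
\end{equation}

\begin{lemma}\label{lem:flight}
Let $f$ be a function on $\D$ that is constant along flights. Suppose it is differentiable at an interior point of $\D$. Then it is differentiable at every point of the flight through that point, and along this flight
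\begin{equation}\label{ode}
\dot P=O(W),\qquad\dot q=O(W),\qquad\dot r=-\frac q{\VV}+O(W).
\end{equation}
Moreover $W$ changes by at most a constant factor along the flight.
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the smooth flow of the vector field $L$ on $\R^7$. Let $z$ be any point of the flight, and choose $s$ so that $\Phi_s(z)$ is the given point. The flight meets the boundary of $\D$ only at its ends, and transversally. Hence $f=f\circ\Phi_s$ near $z$ in $\D$, and $df(z)=df(\Phi_s(z))\,D\Phi_s(z)$. The variational equation for $D\Phi_s$ now justifies the differentiated equations
\[
\frac d{ds}\nabla_{t,x}f=-\nabla_{t,x}F\cdot\nabla_vf,\qquad\frac d{ds}\p_{v_j}f=-\frac{\p_{x_j}f-\hat V_j\,\hat V\cdot\nabla_xf}{\VV}-\p_{v_j}F\cdot\nabla_vf .
\]
These give \eqref{ode}, because $|\hat V\cdot\nabla_xf|\le W$.

Let $w_*,\e_*$ be the values of $w,\e$ at one point of the flight, and put $W_*=|P|+|r|+w_*|q|$. By Lemma \ref{lem:vel}(i) and \eqref{ode}, we have $W_*\approx W$ and $|\dot W_*|\lesssim(1+1/\e_*)W_*$. The flight lasts a time $\lesssim\min\{1,\e_*\}$, so Gronwall's inequality completes the proof.
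\end{proof}

For $z\in\D$, let $\zb(z)$ be the point where the backward flight from $z$ first meets $\{t=0\}$ or $[0,T]\times\gamma_-$. The map $\zb$ is locally Lipschitz. Indeed, if the flight reaches $t=0$ without meeting $\gamma_-$, then so do all nearby flights. Otherwise it meets the wall transversally. The hitting time for the flow $\Phi$ is then smooth near $z$ by the implicit function theorem, and the time component of $\zb$ is its positive part.

\begin{proposition}\label{prop:inflow}
Let $N_0$ and $N_g:=\|\nabla_{t,x_\parallel,v}\,g\|_k$ be finite, and let $g(0)=f_0$ on $\gamma_-$. Then the inflow problem for \eqref{L} has a locally Lipschitz solution on $\D$, which depends linearly on $(f_0,g)$. Almost everywhere,
\begin{equation}\label{inflowest}
\vv^kW\lesssim N_0+N_g\one_{v_3\ge-AT}.
\end{equation}
\end{proposition}

\begin{proof}
The data $f_0$ and $g$ agree on the common edge of the two faces that carry them. So they form one locally Lipschitz function on the union of these faces. Let $f(z)$ be its value at $\zb(z)$. Then $f$ is locally Lipschitz, is constant along flights, and takes the data.

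By Rademacher's theorem, Lemma \ref{lem:flight} applies at almost every $z$ and gives $W(z)\lesssim W(\zb(z))$. The weights are continuous, so the essential bounds on the derivatives of $f_0$ and $g$ hold at every point of differentiability. By \eqref{Wequiv}, the value of $\vv^kW$ at $\zb(z)$ is therefore $O(N_0)$ on the first face and $O(N_g)$ on the second. By Lemma \ref{lem:vel}(iii), the second case requires $v_3\ge-AT$.
\end{proof}

\section{Diffuse BC}

\begin{proposition}\label{prop:diffuse}
Let $N_0<\infty$ and $f_0=M\sigma[f_0]$ on $\gamma_-$. If $T$ is small in terms of $A$, the diffuse problem for \eqref{L} has a locally Lipschitz solution on $\D$ with $\|W\|_k\lesssim N_0$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of $\mu\in W^{1,\infty}((0,T)\times\R^2)$ with $\mu(0)=\sigma[f_0]$. It is closed and nonempty. For $\mu\in\Sigma$, let $f^\mu$ be the solution in Proposition \ref{prop:inflow} with $g=M\mu$. Here $N_g\lesssim\|\mu\|_{W^{1,\infty}}$.

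Multiply \eqref{inflowest} by $\vv^{-k}|\hat v_3|$ and integrate over $v_3<0$. This bounds the Lipschitz constant in $(t,x_\parallel)$ of $\int_{v_3<0}f^\mu|\hat v_3|\,dv$ at almost every height $x_3$. Letting $x_3\to0$, we obtain
\[
\|\sigma[f^\mu]\|_{W^{1,\infty}}\lesssim\|\sigma[f_0]\|_{L^\infty}+\|\nabla_{t,x_\parallel}\sigma[f^\mu]\|_{L^\infty}\lesssim N_0+T\|\mu\|_{W^{1,\infty}} .
\]
By linearity, the same estimate holds for differences, with $N_0$ replaced by $0$. So $\mu\mapsto\sigma[f^\mu]$ is a contraction of $\Sigma$ for small $T$. Its fixed point satisfies $\|\mu\|_{W^{1,\infty}}\lesssim N_0$. The corresponding $f^\mu$ solves the diffuse problem, and \eqref{inflowest} gives the bound.
\end{proof}

\section{Specular BC}\label{sec:spec}

In the normalized variables, \eqref{f0spec} says that for some $b>0$ and $N_1<\infty$,
\begin{equation}\label{flat}
\vv^k|\nabla_{x,v}f_0|\le N_1e^{-b/\sqrt\e}.
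\end{equation}

\begin{proposition}\label{prop:spec}
Assume \eqref{flat}, and let $f_0$ be even in $v_3$ on the wall. If $T$ is small in terms of $A$ and $b$, the specular problem for \eqref{L} has a locally Lipschitz solution on $\D$ with
\[
\|W\|_k+\|\p_{x_3}f\|_{k-1}\le C(A,b)\,N_1 .
\]
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $f(z)$ be the value of $f_0$ at the point where the backward trajectory from $z$ reaches $t=0$. The evenness of $f_0$ makes this unambiguous when that point is on the wall. Then $f$ is constant along flights and satisfies the specular BC. We have $f=f\circ\zb$, and on $\gamma_-$ the function $f$ equals its value at the reflected point. Induction on the number of visits of the backward trajectory to $\gamma_-$ thus shows that $f$ is Lipschitz near each point of $\D$.

Let $z=(t,x,v)$ be an interior point at which $f$ is differentiable. Then $f$ is differentiable along the whole backward trajectory. Indeed, Lemma \ref{lem:flight} carries differentiability to the wall, and the BC carries differentiability of the restriction $f|_{x_3=0}$ to the reflected point. Near an interior point of the preceding flight, $f$ is this restriction composed with the smooth forward hitting map. So Lemma \ref{lem:flight} applies again.

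From now on $\e$ denotes the fixed number $\e(x,v)$, and $W(s)$ denotes the value of $W$ on the trajectory at time $s$. We claim that
\begin{equation}\label{growth}
W(t)\lesssim(1+\e^{-1/2})\,e^{CT/\sqrt\e}\,W(0).
\end{equation}
By \eqref{Wequiv} and the BC, a reflection changes $W$ by at most a constant factor. If the trajectory has at most one reflection, \eqref{growth} therefore follows from Lemma \ref{lem:flight}.

\textit{Step 2.} Otherwise the trajectory contains a flight from wall to wall. It then stays in $\{x_3\le1/A\}$, and Lemma \ref{lem:vel}(i) and (iii) give $\beta\lesssim1$ along it. By \eqref{weights} and \eqref{H}, all along the trajectory,
\begin{equation}\label{sizes}
\beta\approx\e\lesssim1,\qquad H\approx\e^2,\qquad|V_3|\lesssim\e,\qquad\VV X_3\lesssim\e^2,\qquad w\approx\e/\VV .
\end{equation}
Set
\[
Z=2X_3q+V_3r,\qquad p=\hat V_3q+F_3r .
\]
By \eqref{eq}, $p=O(|P|)$. By \eqref{sizes}, $|Z|\lesssim\e W$. Conversely, this linear system for $(q,r)$ has the solution
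\[
\frac q{\VV}=\frac{V_3\,p-F_3Z}{H},\qquad r=\frac{V_3Z-2\VV X_3\,p}{H}.
\]
Using \eqref{sizes} once more, we conclude that
\begin{equation}\label{WZ}
W\approx|P|+|Z|/\e .
\end{equation}

On the wall $f$ is even in $v_3$ and $Z=v_3\p_{v_3}f$. So $P$ and $Z$ are continuous across every reflection. Between reflections, \eqref{ode} gives
\[
\dot Z=2\hat V_3q+F_3r+2X_3\dot q+V_3\dot r=p+O\big((X_3+|V_3|)W\big)=O(|P|+\e W).
\]
Let $U=|P|+\e^{-1/2}|Z|$. By \eqref{WZ}, $\sqrt\e\,W\lesssim U\lesssim W$. Consequently
\[
|\dot U|\lesssim W+\e^{-1/2}|P|\lesssim\e^{-1/2}U .
\]
Gronwall's inequality on the whole interval $[0,t]$ proves \eqref{growth}.

\textit{Step 3.} By \eqref{Wequiv}, \eqref{flat} and Lemma \ref{lem:vel}(i), we have $\vv^kW(0)\lesssim N_1e^{-b'/\sqrt\e}$ with $b'=b'(A,b)>0$. Choose $T$ so that $CT\le b'/2$ in \eqref{growth}. Then
\[
\vv^kW(t)\lesssim N_1(1+\e^{-1/2})\,e^{-b'/(2\sqrt\e)}\le C(A,b)\,N_1\min\{1,\e\}.
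\]
Since $|q|\le W/w=\vv W/\e$, both bounds follow.
\end{proof}

\section{Local existence and uniqueness}\label{sec:local}

Fix one of the three boundary conditions, and data as in the corresponding theorem. We first remove the smoothness assumption on the force.

\begin{lemma}\label{lem:linear}
For each $A$ there are $T_A>0$ and $N$, depending only on $A$ and the data, with the following property. If $T\le T_A$ and $F$ is admissible with constant $A$, then \eqref{L} with the given initial and boundary conditions has exactly one locally Lipschitz solution on $\D$ with $\|f\|_{k-1}<\infty$. It satisfies
\begin{equation}\label{linear}
\|f\|_{k-1}+\|\nabla_{t,x_\parallel,v}f\|_k+\|w\p_{x_3}f\|_k\le N .
\end{equation}
For the specular BC, also $\|\p_{x_3}f\|_{k-1}\le N$.
\end{lemma}

\begin{proof}
Extend $F$ to $\R^7$ by composing it with the nearest point projection onto $\bar Q\times\R^3$, and mollify. This gives smooth forces $F^n$, admissible with constant $2A$, which converge uniformly to $F$. Proposition \ref{prop:inflow}, \ref{prop:diffuse} or \ref{prop:spec} gives solutions $f^n$ obeying the stated bounds uniformly in $n$. Here we use $\|f^n\|_{k-1}\le N_0+T\|\p_tf^n\|_k$.

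By Lemma \ref{lem:stab}, $\|f^n-f^{n'}\|_k\to0$ as $n,n'\to\infty$. The limit $f$ inherits the bounds and the initial and boundary conditions. It solves \eqref{L} because the derivatives of $f^n$ converge weak-$*$ locally. Uniqueness follows from Lemma \ref{lem:stab}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}]
\textit{Step 1. The map.} Take $C_0$ from Proposition \ref{prop:field}, and set $\Lambda=C_0+1+\|\nabla K_0\|_{L^\infty}$. The set
\[
\mathcal X=\big\{K\in W^{1,\infty}(Q):\ K(0)=K_0,\ \|\nabla_{t,x}K\|_{L^\infty}\le\Lambda\big\}
\]
is nonempty and complete for the uniform distance. The force generated by $K\in\mathcal X$ satisfies
\[
|F_3(t,x,v)-F_3(0,x_\parallel,0,v)|\le C\Lambda(t+x_3).
\]
By \eqref{sign}, it is admissible for all small $T$, with a constant $A$ that depends only on the data. Let $f$ be the solution from Lemma \ref{lem:linear}, for each species. Let $\Gamma K$ be the field that $f$ generates according to Proposition \ref{prop:field}. Then $\|\nabla_{t,x}\Gamma K\|_{L^\infty}\le C_0+CT\le\Lambda$ for small $T$. So $\Gamma$ maps $\mathcal X$ into itself.

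\textit{Step 2. Contraction.} Let $K,\tilde K\in\mathcal X$ and $h=f-\tilde f$. Then
\[
Sh=-\nabla_v\cdot\big(\tilde Fh+(F-\tilde F)f\big).
\]
The field $\Gamma K-\Gamma\tilde K$ is given by \eqref{rep}, with zero initial datum and with the sources generated by $h$. Lemmas \ref{lem:source} and \ref{lem:stab} yield
\begin{equation}\label{contract}
\|\Gamma K-\Gamma\tilde K\|_{L^\infty}\lesssim T\big(\|h\|_k+N\|K-\tilde K\|_{L^\infty}\big)\lesssim NT\|K-\tilde K\|_{L^\infty}.
\end{equation}
So $\Gamma$ has a fixed point when $T$ is small, and this gives a Lipschitz solution of RVM. Its force is admissible, hence $\alpha\approx w$. The bounds asserted in the theorems are those of Lemma \ref{lem:linear}.

\textit{Step 3. Uniqueness.} Let $(f,K)$ be this solution and $(\tilde f,\tilde K)$ any Lipschitz solution with the same data. Let $t_0$ be the largest time up to which they agree, and suppose $t_0<T$. The force $\tilde F$ is Lipschitz and equals $F$ at $t_0$. So both forces are admissible on $[t_0,t_0+\tau]$ for all small $\tau$, with a constant independent of $\tau$.

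Lemmas \ref{lem:rep}, \ref{lem:source} and \ref{lem:stab} require no quantitative bound on the derivatives of $\tilde f$. Applied to the difference of the two solutions on this interval, they give $\|K-\tilde K\|_{L^\infty}\le C\tau\|K-\tilde K\|_{L^\infty}$, as in \eqref{contract}. For small $\tau$ we get $K=\tilde K$ there, and then $f=\tilde f$ by Lemma \ref{lem:stab}. This contradicts the choice of $t_0$.
\end{proof}

\begin{remark}\label{rem:far}
We prove the last assertion of Remark \ref{rem:cutoff}. If $x_3\ge2$, the backward flight from $(t,x,v)$ reaches $t=0$ at a height of at least $x_3/2$. For smooth forces, Lemma \ref{lem:flight} and \eqref{Wequiv} then give $x_3\vv^kW\lesssim\|x_3\nabla_{x,v}f_0\|_k$. This bound survives the limit in Lemma \ref{lem:linear}. Since $\alpha^\circ\approx x_3$ for $x_3\ge2$ and $\alpha^\circ\approx\alpha$ for $x_3\le2$, we obtain \eqref{freg} with $\alpha^\circ$ in place of $\alpha$.
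\end{remark}

\end{document}
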